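\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\def\tp{\mathrm{tp}}
\def\Aut{\mathrm{Aut}}
\def\Autf{\mathrm{Autf}}
\def\rcl{\mathrm{rcl}}
\def\col{\mathrm{col}}
\def\TP{\mathrm{TP}_2}
\def\NTP{\mathrm{NTP}_2}

\begin{document}
\title[Generic automorphisms and the tree property]
{Generic automorphisms and the tree property of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic automorphism of an NIP theory can have the tree property of the
second kind. It cannot if automorphisms of models amalgamate and no type
forks over its domain. Neither condition suffices alone.
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a complete theory in a language $\L$. After naming the definable
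relations, we assume that $T$ eliminates quantifiers. Write $T_\sigma$ for the
theory, in $\L_\sigma=\L\cup\{\sigma\}$, of the pairs $(M,\sigma)$ with
$M\models T$ and $\sigma\in\Aut(M)$. The automorphism is \emph{generic} when
the pair is existentially closed. One would like to know how much of the
tameness of $T$ survives the addition of a generic automorphism.

For stable $T$, Chatzidakis and Pillay showed that the model companion of
$T_\sigma$ is simple when it exists \cite{ChP}, and Pillay showed that the
class of existentially closed models is simple in any case \cite{P}. The
absence of the tree property of the second kind, $\NTP$, generalizes both
simplicity and NIP. So the corresponding question for unstable theories is
whether a generic automorphism of an NIP theory is always $\NTP$. For unstable
NIP theories the model companion never exists \cite{K}, and the question has to
be understood in positive logic, that is, for existential formulas in
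existentially closed models.

The earlier results that we know of all point to a positive answer. Chernikov
and Hils proved that the non-standard Frobenius automorphism of an
algebraically closed valued field of residue characteristic $0$ is $\NTP$
\cite{CH}. Dobrowolski and Mennuni proved that ordered abelian groups with an
automorphism amalgamate, and deduced that the existentially closed ones are NIP
\cite{DM}. With Gallinaro, they proved $\NTP$ for existentially closed valued
difference fields of residue characteristic $0$, again by way of an
amalgamation theorem \cite{DGM}.

We show that the answer is negative. The real field with a predicate for the
real algebraic numbers is a counterexample (Theorem~\ref{pairs}).

We then prove a general positive result. Consider the following conditions.
\begin{itemize}
\item[(A)] Any two extensions of a model of $T_\sigma$ to models of $T_\sigma$
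embed over it into a common model of $T_\sigma$.
\item[(E)] In $T$, no complete type forks over its domain.
\end{itemize}
Stable theories satisfy both; for (A) this is due to Lascar \cite{L}. If $T$ is
NIP and satisfies (A) and (E), then its generic automorphisms are $\NTP$
(Theorem~\ref{positive}). The first counterexample satisfies (E), and we give a
second one, which is $\omega$-categorical and satisfies (A)
(Theorem~\ref{trees}). Thus neither condition can be omitted. We do not claim
that either is necessary for an individual theory.

We use the definition of $\TP$ from \cite{HK} and \cite{DGK}. Say that
$T_\sigma$ \emph{has $\TP$} if there are existential $\L_\sigma$-formulas
$\varphi(x,y)$ and $\psi(y_0,\dots,y_{k-1})$, and tuples $a_{ij}$
$(i,j<\omega)$ in an existentially closed model of $T_\sigma$, such that
\begin{enumerate}
\item $\psi(y_0,\dots,y_{k-1})\land\bigwedge_{l<k}\varphi(x,y_l)$ is
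inconsistent with $T_\sigma$,
\item $\psi(a_{ij_0},\dots,a_{ij_{k-1}})$ holds whenever $j_0<\dots<j_{k-1}$,
and
\item $\bigwedge_{i<n}\varphi(x,a_{i\,s(i)})$ has a solution for all $n$ and
all $s\in\omega^n$.
\end{enumerate}
Otherwise $T_\sigma$ \emph{is $\NTP$}. It is enough to find such an array in
some model of $T_\sigma$, since (2) and (3) pass to an existentially closed
extension. Both of our examples have $k=2$.

Throughout, $\C$ is a monster model of $T$, and other sets and models are small.
Tuples may be infinite, and $AB$ means $A\cup B$. We write $\Aut(A)$ for the
group of automorphisms of $\C$ fixing the set $A$ pointwise. Its normal subgroup
$\Autf(A)$ is generated by the automorphisms that fix some model containing $A$
pointwise, and has small index. Any two increasing tuples of the same finite
length from an infinite $A$-indiscernible sequence are conjugate under
$\Autf(A)$.

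\section{Main Theorems}

A \emph{dense pair} is a real closed field with a predicate $P$ for a proper
dense real closed subfield. The theory of dense pairs is complete \cite{R} and
NIP \cite{BDO}, \cite{GH}.

\begin{theorem}\label{pairs}
Let $T$ be the theory of dense pairs of real closed fields. Then $T_\sigma$ has
$\TP$, and $T$ satisfies \textup{(E)}.
\end{theorem}

\begin{proof}
Let
\begin{align*}
\varphi(x;y,z)&\equiv y>0\land\exists w\,\bigl(\sigma(w)+yw=x\land P(w-z)\bigr),\\
\psi(y,z;y',z')&\equiv y=y'\land\neg P(z-z').
\end{align*}
In any model of $T_\sigma$, the map $w\mapsto\sigma(w)+yw$ is strictly
increasing when $y>0$. So $w$ is determined by $x$ and $y$, and condition (1)
follows.

We now build the array. Write $\rcl$ for real closure. Let $\Omega$ be a set of
symbols $z_{ij}$ $(i,j<\omega)$ and $v_s$ $(s\in\omega^{<\omega})$, linearly
ordered in any way. Take indeterminates indexed by $\Omega\times\Z$ with the
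lexicographic order. Order the field which they generate over $\Q$ by making
each indeterminate larger than the field generated by the earlier ones, and let
$F$ be the real closure. The shift of $\Z$ induces an automorphism $\sigma$ of
$F$. Identify $\Omega$ with the indeterminates indexed by $\Omega\times\{0\}$.
The $\Q$-span $V$ of all the indeterminates is then a free
$\Q[\sigma,\sigma^{-1}]$-module with basis $\Omega$. Note that $\Q$-linearly
independent elements of $V$ are algebraically independent.

Put $y_i=i+1$. For $i<n$ let
\[
p_n(t)=\prod_{l<n}(t+y_l),\qquad p_{ni}(t)=p_n(t)/(t+y_i).
\]
Let $\sigma$ act on a $\Q$-vector space with basis $e_{ij}$ $(i,j<\omega)$ by
$\sigma e_{ij}=-y_ie_{ij}$. Define a module homomorphism $h$ from $V$ to this
space by
\[
h(z_{ij})=e_{ij},\qquad
h(v_s)=\sum_{l<n}\frac{e_{l\,s(l)}}{p_{nl}(-y_l)}\quad(s\in\omega^n).
\]
Let $P=\rcl(\ker h)$. This is a $\sigma$-invariant subfield of $F$, and
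$P\cap V=\ker h$ by the remark on independence. In particular
$z_{ij}-z_{ij'}\notin P$ for $j\ne j'$. For $s\in\omega^n$ and $i<n$, put
$u_s=p_n(\sigma)v_s$ and $w_{si}=p_{ni}(\sigma)v_s$. Then
\[
\sigma(w_{si})+y_iw_{si}=u_s,\qquad h(w_{si})=e_{i\,s(i)},
\]
so $w_{si}-z_{i\,s(i)}\in P$. Hence the tuples $a_{ij}=(y_i,z_{ij})$ satisfy
(2) and (3) in $(F,P,\sigma)$.

It remains to make $P$ dense. Adjoin positive elements $\varepsilon_b$
$(b\in F)$, with $\varepsilon_b$ infinitesimal over $F(\varepsilon_a:a<b)$, and
let $F'$ be the real closure. As $\sigma$ preserves the order of $F$, it extends
to $F'$ by $\varepsilon_b\mapsto\varepsilon_{\sigma(b)}$. Let
$P'=\rcl(P\cup\{b+\varepsilon_b:b\in F\})$. This subfield is $\sigma$-invariant
and meets every open interval with endpoints in $F$. Since the elements
$b+\varepsilon_b$ are algebraically independent over $F$, we have
$P'\cap F=P$. Repeating this step $\omega$ times gives a model of $T_\sigma$ in
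which (2) and (3) still hold. So $T_\sigma$ has $\TP$.

For (E), we show that every type over a set $A$ has a global $A$-invariant
extension. Call a real closed subfield $A$ of a dense pair \emph{free} if it is
algebraically independent from $P$ over $A\cap P$. We use two results of van den
Dries \cite[Sections 2 and 4]{vdD}. First, an isomorphism between free subfields
which respects $P$ is elementary. Second, no interval is covered by finitely
many sets $f(P^n)$, where $f$ is semialgebraic with parameters.

By transitivity of invariance and compactness, it suffices to treat $\tp(b/A)$
for definably closed $A$ and a single element $b\notin A$. An element of
$\rcl(AP)$ is definable over $A$ and a tuple from $P$. So we may also assume
that $b\in P$ or $b\notin\rcl(AP)$. The field $A$ is free, because the
coefficients of a normalized minimal $P$-linear relation among its elements are
definable over it. In both cases $\rcl(Ab)$ is free as well, and $\tp(b/A)$ is
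determined by the case and the cut of $b$. The same holds over $\C$.

Let $A^-=\{a\in A:a<b\}$. Require that $x>A^-$, that $x<d$ for every $d\in\C$
with $d>A^-$, and that $x\in P$ or $x\notin\rcl(\C P)$ according to the case.
These conditions are consistent, by density in the first case and by the second
quoted result in the other. They determine a global $A$-invariant type
extending $\tp(b/A)$.
\end{proof}

In the next proof, NIP is used to control the quantifier-free formulas on one
row of the array, as in \cite{CH}. Claim 2 adapts to Lascar strong types the
finite satisfiability argument behind the independence theorem in \cite{ChP}.

\begin{theorem}\label{positive}
If $T$ is NIP and satisfies \textup{(A)} and \textup{(E)}, then $T_\sigma$ is
$\NTP$.
\end{theorem}

\begin{proof}
In an NIP theory, a global type does not fork over $A$ if and only if it is
$\Autf(A)$-invariant \cite[Section 2]{HP}. So by (E), every type over $A$ has a
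global $\Autf(A)$-invariant extension. We recall a well-known consequence.
\begin{itemize}
\item[$(*)$] If $g\in\Autf(A)$ and $u$ is a tuple, there is an infinite sequence
$J$ such that $uJ$ and $g(u)J$ are both $A$-indiscernible.
\end{itemize}
Indeed, take such an extension $p$ of $\tp(u/A)$ and a model $M\supseteq A$.
After moving $p$ and $M$ over $A$, we can assume that $u$ realizes $p|M$. Let
$J$ be a Morley sequence of $p$ over $Mu\,g(u)$. Then $uJ$ is a Morley sequence
over $M$, and $g(u)J$ has the same type over $A$ by invariance.

We need two claims. The first allows us to change an automorphism by an element
of $\Autf(A)$. The second will allow us to prescribe several cosets at once.

\medskip
\noindent
{\bf Claim 1.} Let $\alpha,\beta$ be automorphisms of $\C$ with $\alpha(A)=A$
and $\beta^{-1}\alpha\in\Autf(A)$. Let $M_1,M_2\supseteq A$ be models with
$\alpha(M_1)=M_1$ and $\beta(M_2)=M_2$. Then $(M_1,\alpha)$ and $(M_2,\beta)$
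embed over $A$ into a common model of $T_\sigma$.
\medskip

Put $\tau=\beta^{-1}\alpha$. Let $U\supseteq M_1M_2$ be a model invariant under
the group generated by $\alpha$ and $\beta$, and let $u$ enumerate it. By $(*)$,
choose $J$ such that $uJ$ and $\tau(u)J$ are $A$-indiscernible.

Let $p$ be a global $\Autf(A)$-invariant extension of $\tp(u/A)$. The types
$\alpha^n(p)$ are also $\Autf(A)$-invariant, and so is their ordered product $q$
over $n\in\Z$. Let $(b_n)_{n\in\Z}$ realize $q|UJ$, and put
$A'=A\cup\bigcup_nb_n$. Then $A'$ contains a model containing $A$, namely the
one enumerated by $b_0$.

Applying $\alpha$ to $q$ shifts its variables. Hence $\alpha|U$, together with
$b_n\mapsto b_{n+1}$, extends to an automorphism $\alpha'$ of $\C$, and
$\alpha'(A')=A'$. By the invariance of $q$, the sequences $uJ$ and $\tau(u)J$
are still indiscernible over $A'$. So $\tau|U$ extends to some
$\tau'\in\Autf(A')$. Put $\beta'=\alpha'\tau'^{-1}$. Then $\beta'$ agrees with
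$\beta$ on $U$, and $\beta'^{-1}\alpha'\in\Autf(A')$.

Repeat this step $\omega$ times, each time taking $U$ to contain $M_1$, $M_2$
and the current set. The union $N$ of the sets $A\subseteq A'\subseteq\cdots$ is
a model. We obtain an automorphism $\gamma$ of $N$ such that both
$\alpha|M_1\cup\gamma$ and $\beta|M_2\cup\gamma$ are elementary. Extend these
two maps to automorphisms of models, and apply (A) over $(N,\gamma)$. This gives
Claim 1.

\medskip
\noindent
{\bf Claim 2.} Let $C$ be a set, $B\subseteq D\subseteq R$, and $E\subseteq R$.
Suppose that every $\L(CD)$-formula $\chi(r,e)$ true of tuples $r\in R$, $e\in E$
is also true of some $r_0\in D$, $e_0\in B$. Then for every
$g\in\Aut(CD)\cap\Autf(CB)$ there is
\[
g'\in\Aut(CR)\cap\Autf(CE)\quad\text{with}\quad g^{-1}g'\in\Autf(CD).
\]

The group $\Aut(CD)\cap\Autf(CB)$ is normal in $\Aut(CD)$. So the conclusion
depends only on the type of the pair $(R,E)$ over $CD$. It is enough to prove it
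for $g$ in a small set of coset representatives modulo $\Autf(CD)$. Let
$U\supseteq CD$ be a model invariant under these representatives. Extend the
type of $(R,E)$ to a type over $U$ which is finitely satisfiable in $(D,B)$. We
may assume that $(R,E)$ realizes it.

Let $u$ enumerate $U$, and let $uv$ enumerate a model containing $UR$. We look
for $v'$ and an infinite sequence $J$ such that
\begin{itemize}
\item $uv$ and $g(u)v'$ have the same type over $CR$, and
\item $(uv)J$ and $(g(u)v')J$ are both $CE$-indiscernible.
\end{itemize}
Take finitely many of the formulas expressing this. Regard $v$, $v'$, $J$ and
the parameters $r\in R$, $e\in E$ as variables, and prefix the conjunction by
$\forall v\,\exists v'\,\exists J$. The result is an $\L(U)$-formula
$\Psi(r,e)$. It holds of all $r_0\in D$, $e_0\in B$: given $v$, take $v'=g(v)$
and apply $(*)$ over $CB$. By finite satisfiability it holds of the original
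parameters. So $v'$ and $J$ exist by compactness.

Let $g'\in\Aut(CR)$ send $uv$ to $g(u)v'$. It agrees with $g$ on the model $U$,
so $g^{-1}g'\in\Autf(CD)$. It also agrees with an element of $\Autf(CE)$ on the
model $uv$, which contains $CE$. Therefore $g'\in\Autf(CE)$, and Claim 2 holds.

\medskip

Now suppose that $\varphi$, $\psi$ and an array in $(M,\sigma)$ witness $\TP$.
Add $\sigma^{-1}$ and Skolem functions, to get a language $\L^+$ of size $|T|$.
Let $I=I_0+\omega+I_1$, where $I_0$ has order type $\omega$ and $I_1$ has the
reverse order type. By Ramsey's theorem and compactness (see
\cite[Section 1]{Ch}), we can assume that the array is indexed by
$|T|^+\times I$ and that its rows are mutually $\L^+$-indiscernible. We can also
assume that some $c\in M$ satisfies $\varphi(c,a_{i0})$ for all $i$. Here
$0,1,\dots$ are the indices in the middle part of $I$. Let $C$ be the union of
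the tuples $\sigma^n(c)$, $n\in\Z$.

\medskip
\noindent
{\bf Claim 3.} There is a row $i$ such that, for every $\L(C)$-formula $\theta$
and every tuple $t$ of $\L^+$-terms, the truth value of
$\theta(t(a_{ij_1},\dots,a_{ij_n}))$ is the same for all $j_1<\dots<j_n$.
\medskip

Otherwise the same $\theta$ and $t$ give a failure in infinitely many rows. In
each of them choose an increasing tuple $d_i^1$ which makes the formula true and
an increasing tuple $d_i^0$ which makes it false. By mutual indiscernibility,
the $\L^+$-type of $(d_i^{\eta(i)})_i$ does not depend on the function $\eta$.
So, as its parameters vary, $\theta$ shatters every finite set of the tuples
$t(d_i^0)$. This contradicts NIP, and proves Claim 3.

\medskip

Fix such a row and write $a_j$ for $a_{ij}$. Regard $M$ as a submodel of $\C$,
and extend $\sigma$ to $\C$. For $S\subseteq\omega$, let $H(S)$ be the Skolem
hull of $\{a_j:j\in I_0\cup S\cup I_1\}$. It is a $\sigma$-invariant model. Put
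\begin{align*}
B&=H(\emptyset), & R&=H(\{0,\dots,k-1\}),\\
D_l&=H(\{l\}), & E_l&=H(\{0,\dots,k-1\}\setminus\{l\}).
\end{align*}
Note that $(R,\sigma)\models\psi(a_0,\dots,a_{k-1})$.

Enumerate the models $D_l$ $(l<\omega)$ by the same terms. By Claim 3 they form
an $\L$-indiscernible sequence over $CB$. So there is $f_l\in\Autf(CB)$ sending
the enumeration of $D_0$ to that of $D_l$. It commutes with $\sigma$ on $CD_0$.
Put
\[
\sigma_l=f_l\sigma f_l^{-1},\qquad
g_l=\sigma^{-1}\sigma_l=(\sigma^{-1}f_l\sigma)f_l^{-1}.
\]
Then $(\C,\sigma_l)\models\varphi(c,a_l)$, and $g_l$ fixes $CD_l$ pointwise. As
$\sigma$ normalizes $\Autf(CB)$, we also have $g_l\in\Autf(CB)$.

For $l<k$, the hypothesis of Claim 2 holds with $D=D_l$ and $E=E_l$. To see
this, write $r$, $e$ and the parameters from $D_l$ as terms in finitely many
$a_j$. Move the indices $0,\dots,l-1$ into $I_0$, above the indices of $I_0$
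which occur. Move $l+1,\dots,k-1$ into $I_1$, below the indices of $I_1$ which
occur. If this is done in order, Claim 3 shows that $\chi$ stays true. The
parameters are unchanged, $r$ has moved into $D_l$, and $e$ has moved into $B$.

Let $g_l'$ be given by Claim 2, and put
\[
\alpha=\sigma g_0'g_1'\cdots g_{k-1}'.
\]
Then $\alpha$ agrees with $\sigma$ on $CR$. For $m\ne l$ we have
$D_l\subseteq E_m$, so $g_m'\in\Autf(CD_l)$. Hence
\[
\sigma_l^{-1}\alpha=g_l^{-1}g_0'\cdots g_{k-1}'\in\Autf(CD_l)\qquad(l<k).
\]
Let $N\supseteq CR$ be a model with $\alpha(N)=N$. By Claim 1 over $CD_l$, the
structure $(N,\alpha)$ extends to a model of $T_\sigma$ satisfying
$\varphi(c,a_l)$. Amalgamate these $k$ extensions over $N$, using (A). The
resulting model contains $(R,\sigma)$, so it satisfies
$\psi(a_0,\dots,a_{k-1})\land\bigwedge_{l<k}\varphi(c,a_l)$. This contradicts
(1).
\end{proof}

It follows that dense pairs do not satisfy (A). The last example does. It is
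built from coloured versions of the trivalent trees familiar from the study of
homogeneous structures \cite{Cam}.

\begin{theorem}\label{trees}
There is an $\omega$-categorical NIP theory $T$ in a finite language such that
\textup{(A)} holds and $T_\sigma$ has $\TP$.
\end{theorem}

\begin{proof}
A \emph{finite plane tree} is a finite graph-theoretic tree in which every
vertex has three cyclically ordered \emph{slots}, and the edges at a vertex
occupy distinct slots. For $w\ne v$, let $d_v(w)$ be the slot through which the
path to $w$ leaves $v$. We regard the tree as a structure with the median
function and the relation $O(v,w,w')$, which says that $w,w'\ne v$ and that
$d_v(w')$ is the slot following $d_v(w)$. A nonempty substructure, or
\emph{subtree}, is again a finite plane tree: two of its vertices are adjacent
if no third one lies between them. A \emph{plane tree} is a directed union of
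finite plane trees.

Let $\K$ be the class of two-sorted structures $(I,V)$ with maps
\[
\pi=(\pi_1,\pi_2):V\to I^2,\qquad \col:V\to I,
\]
in which every nonempty fibre of $\pi$ is a plane tree. On triples which do not
lie in one fibre, $O$ is false and the median is the first argument. In a member
of $\K$, the substructure generated by $n$ elements has at most $8n$ elements.

We first describe the extensions of a plane tree. Call the edges and the unused
slots of a finite plane tree $F$ its \emph{places}. In a finite extension of
$F$, an edge is subdivided into a path, with trees hanging from the new
vertices, and an unused slot may receive a tree. So every new vertex, and every
place of the extension, lies in a place of $F$.

A \emph{gap} of a plane tree $X$ is a compatible choice of a place in each
finite subtree. The gap is \emph{inner} if it is an edge in all sufficiently
large finite subtrees, and is an \emph{end} otherwise. An inner gap divides $X$
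into two sides. Every new vertex in an extension of $X$ lies in a gap, and the
extensions of $X$ are exactly the structures obtained as follows.
\begin{itemize}
\item At each end of $X$, attach either nothing or a plane tree, by one of its
ends.
\item In each inner gap, insert a linearly ordered set of vertices, the
\emph{spine}, running from one side to the other. A vertex of the spine has one
slot for each side. In its third slot attach either nothing or a plane tree, by
one of its ends.
\end{itemize}
Both directions reduce to the finite description. Indeed, given finitely many
gaps, there are arbitrarily large finite subtrees in which they are distinct
places, the inner gaps being edges and the ends being unused slots. (If an end
appears as an edge, add the vertex at which it leaves that edge.)

Now let $N_1,N_2\in\K$ intersect in a substructure $M$. We form an amalgam whose
sort $I$ is $I(N_1)\cup I(N_2)\cup\{*\}$, where $*$ is new. Over a pair outside
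$I(M)^2$, at most one of $N_1$, $N_2$ has vertices, and we keep them. Over a pair
in $I(M)^2$ with nonempty fibre $X$ in $M$, we work in each gap of $X$
separately.
\begin{itemize}
\item If both $N_1$ and $N_2$ attach a tree at an end, put there a new vertex of
colour $*$. Its slots lead to $X$, to the tree from $N_1$, and to the tree from
$N_2$, in this cyclic order. If only one attaches a tree, keep it.
\item In an inner gap, merge the two spines into one linear order, in any way
which extends both orders. Each vertex keeps its slots and its attached tree.
\end{itemize}
For finite structures we must also allow $X$ to be empty. In that case join the
two fibres, if both are nonempty, by an edge between unused slots.

So the finite members of $\K$ form a uniformly locally finite Fra\"\i ss\'e
class. Let $T$ be the theory of its limit. It is $\omega$-categorical and
eliminates quantifiers. Hence a member of $\K$ with an automorphism embeds into
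a model of $T_\sigma$.

Adding one element to a finite substructure adds at most two vertices and four
elements of $I$. Its type is determined by a place, by the equalities between
the new indices and colours and the old ones, and by boundedly many further
choices. Thus the number of $1$-types over $n$ elements is bounded by a
polynomial in $n$, and $T$ is NIP.

\medskip
\noindent
{\bf Claim.} $T$ satisfies (A).
\medskip

Let $(N_1,\sigma)$ and $(N_2,\sigma)$ be models of $T_\sigma$ intersecting in a
model $(M,\sigma)$. All fibres of $M$ are infinite, and $\sigma$ permutes the
gaps of these fibres. The construction at the ends is canonical. So, putting
$\sigma(*)=*$, we only have to merge the spines in a $\sigma$-invariant way.

Take one inner gap from each orbit, and let $\tau$ generate its stabilizer in
the acting group $\Z$. Let $S_1,S_2$ be the two spines, ordered from the same
side. If $\tau$ preserves the sides, put $S_1$ before $S_2$.

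If $\tau$ exchanges the sides, then it reverses both spines. It fixes no vertex
of $S_1$, since it would exchange two slots of that vertex and so reverse their
cyclic order. Therefore $S_1$ is the union of the initial segment
$\{v:v<\tau(v)\}$ and the final segment $\{v:v>\tau(v)\}$, and $\tau$ exchanges
these. Put $S_2$ between them. Then $\tau$ reverses the merged order.

In either case we can transport the choice along the orbit by $\sigma$. We get
an amalgam in $\K$ with an automorphism, and the claim follows.

\medskip

Finally, let $\psi(y,z;y',z')$ be $y=y'\land z\ne z'$, and let
$\varphi(x;y,z)$ be
\[
\exists v\,\exists w\,\bigl(\pi(v)=(x,y)\land\sigma(v)=v\land
O(v,w,\sigma(w))\land\col(v)=z\bigr).
\]
If $v$ and $w$ are witnesses, then $\sigma$ rotates the three slots of $v$. So
$v$ is the only fixed vertex in its fibre, and $z$ is determined by $x$ and $y$.
This gives (1).

For the array, let $I$ consist of distinct elements $b_i$, $c_j$ $(i,j<\omega)$
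and $u_s$ $(s\in\omega^{<\omega})$. For $s\in\omega^n$ and $i<n$, let the fibre
over $(u_s,b_i)$ consist of a vertex and three neighbours, all of colour
$c_{s(i)}$. Let the other fibres be empty. Let $\sigma$ fix $I$ pointwise and
rotate each fibre about its centre. Embed this structure into a model of
$T_\sigma$. There the tuples $a_{ij}=(b_i,c_j)$ satisfy (2), and the elements
$u_s$ witness (3).
\end{proof}

\end{document}
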